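\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\length}{\operatorname{length}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
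\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{case}[equation]{Case}

\title{On singular points of extremal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An extremal curve is a complete curve which is a component of a fiber
of a morphism and has negative canonical degree. On a terminal threefold,
an extremal curve of a contraction is known to carry at most three
singular points. We prove the same bound for every normal
$\QQ$-Gorenstein variety of any dimension, for curves not contained in
the singular locus. It follows from a sharp adjunction inequality in
which each singular point contributes at least $1/2$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $X$ be a normal variety of dimension $n\ge2$
such that $K_X$ is $\QQ$-Cartier, and let $f\colon X\to Z$ be a morphism.
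By a \emph{fiber curve} we mean a complete irreducible curve $C\subset X$
such that
\begin{enumerate}
\item $C$ is an irreducible component of a fiber of $f$,
\item $C\not\subset\Sing X$.
\end{enumerate}
A fiber curve is \emph{extremal} if $K_X\cdot C<0$.

The classification of threefold flips and $\QQ$-conic bundles starts from
the fact that such a curve carries at most three singular points
\cite[\S2]{Mori}, \cite[\S3]{MP}. We settle the problem of extending
this bound to higher dimensions and to worse singularities. To our
knowledge, no bound independent of the dimension was known.

\begin{thm}\label{main}
Let $C\subset X$ be a fiber curve. Denote by $g$ the genus of its
normalization, by $c$ the degree of the conductor on the normalization,
and by $s$ the number of smooth points of $C$ at which $X$ is singular.
Then
\begin{equation}\label{eq-main}
K_X\cdot C\ \ge\ 2g-2+c+\frac{s}{2}.
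\end{equation}
The inequality is strict if $f$ is birational.
\end{thm}

We do not assume that $X$ is log terminal or Cohen--Macaulay, that its
singularities are isolated, or that the other components of the fiber
are curves.

\begin{remark}\label{examples}
Equality in \eqref{eq-main} occurs in every dimension.
\begin{enumerate}
\item Let $\Gamma\to C$ be a double cover of smooth curves with $s$ branch
points. Put $X=(\Gamma\times\CC^{n-1})/\{\pm1\}$ and
$Z=\CC^{n-1}/\{\pm1\}$. The image of $\Gamma\times0$ is a fiber curve
isomorphic to $C$. It passes through $s$ singular points, and
$K_X\cdot C=g(\Gamma)-1=2g-2+s/2$.
\item Let $A=(\ZZ/2)^2$ act faithfully on $\PP^1$ and on $\CC^{n-1}$,
where $n\ge3$. Put $X=(\PP^1\times\CC^{n-1})/A$ and $Z=\CC^{n-1}/A$.
The image $C$ of $\PP^1\times0$ passes through three singular points, and
$K_X\cdot C=-1/2$. For $n\ge4$ we can let all three nontrivial characters
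of $A$ occur in $\CC^{n-1}$. Then $X$ is terminal by the Reid--Tai
criterion.
\end{enumerate}
\end{remark}

A singular curve has $c\ge2$. Hence Theorem \ref{main} gives the
following.

\begin{corollary}[Three point theorem]\label{three}
An extremal curve $C$ is isomorphic to $\PP^1$ and passes through at most
three singular points of $X$. If there are three, then
$-K_X\cdot C\le1/2$.

A fiber curve of a birational morphism with $K_X\cdot C=0$, for instance
a flopping curve, is also isomorphic to $\PP^1$ and passes through at
most three singular points of $X$.
\end{corollary}

There is a version for fibers of higher dimension.

\begin{corollary}\label{higher}
Assume that $X$ is quasi-projective, with an ample divisor $H$. Let
$W\subsetneq X$ be a normal projective variety of dimension $k\ge1$ which
is a component of a fiber of $f$ and is not contained in $\Sing X$. Let
$D$ be the sum of the prime divisors of $W$ contained in $\Sing X$. Then
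\[
\bigl(K_X|_W-K_W-\tfrac12D\bigr)\cdot H^{k-1}\ge0 .
\]
\end{corollary}

Indeed, we may take $H$ very ample and cut $X$ by $k-1$ general members
of $|H|$. The section is normal and $\QQ$-Gorenstein. It meets $W$ in a
smooth fiber curve and is singular at the $D\cdot H^{k-1}$ points where
it meets $D$. Now apply adjunction and Theorem \ref{main}.

For a smooth curve on a surface, the number $1/2$ in \eqref{eq-main} is
the least positive coefficient of Shokurov's different
\cite[\S3]{Shokurov}. In higher codimension, Kawamata's subadjunction
\cite{Kawamata} gives an effective correction term, with no positive
lower bound at a singular point. As in \cite{Mori}, we study the sheaves
$\gr^N_C\OO=I_C^{(N)}/I_C^{(N+1)}$. The threefold bound comes from
$H^1(\gr^1_C\OO)=0$, and the resulting estimate $\deg\gr^1_C\OO\ge1-n$
weakens as $n$ grows. We let $N$ tend to infinity instead. Euler
characteristics of thickenings were used in this way by Nakayama
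\cite{Nakayama} and Ando \cite{Ando} for exceptional curves in manifolds.

The local estimate has two ingredients. Proposition \ref{lift} extends
sections from an exceptional divisor by the usual vanishing argument.
Proposition \ref{gap} concerns valuations over projective space. Its
first part is a form of the K-semistability of projective space, in the
language of \cite{Fujita}, \cite{Li} and \cite{FO}. Its second part, a gap
of size $1/2$ in all dimensions, is the main new point.

\section{Preliminaries}

\begin{notation}\label{notation}
Throughout, $C\subset X$ is a fiber curve with ideal sheaf $I$, generic
point $\eta$, function field $\KK$ and normalization
$\nu\colon\tilde C\to C$. We put
\[
r=n-1,\qquad b_N=\binom{N+r-1}{r}.
\]
Let $I^{(N)}$ be the $N$-th symbolic power and
$\gr^N=I^{(N)}/I^{(N+1)}$. This is a torsion free sheaf on $C$. The ring
$S=\bigoplus S_N$, where $S_N=(\gr^N)_\eta$, is a polynomial ring over
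$\KK$ in $r$ variables. Let $\GG_N$ be the vector bundle
$\nu^*\gr^N/(\text{torsion})$.

Fix $Q\in\tilde C$. Put $P=\nu(Q)$ and $R=\OO_{\tilde C,Q}$, and let $t$
be a uniformizer of $R$. The stalks $G_N=(\GG_N)_Q$ form a graded
$R$-algebra $G\subset S$ with $G_0=R$ and $G[1/t]=S$. Choose an $R$-basis
$u_1,\dots,u_r$ of $G_1$, so that $S=\KK[u]$, and put
\[
\sigma_N=\sigma_N(Q)=\frac{1}{b_N}\length_R\bigl(G_N/R[u]_N\bigr),
\qquad N\ge1 .
\]
Lift $t$ and the $u_i$ to $\OO_{X,\eta}$. If $mK_X$ is Cartier, a
generator of $\OO_X(mK_X)$ at $P$ has the form
\begin{equation}\label{eq-theta}
\theta=g_0\cdot(dt\wedge du_1\wedge\dots\wedge du_r)^{\otimes m},
\qquad g_0\in\OO_{X,\eta}^*.
\end{equation}
We define
\[
\kappa=\kappa(Q)=-\frac1m\ord_Q(g_0|_C),\qquad
\delta(Q)=\kappa(Q)-\limsup_{N\to\infty}\sigma_N(Q).
\]
If both $X$ and $C$ are smooth at $P$, all these numbers are zero.
\end{notation}

We will prove the following local statement. It shows in particular that
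$\delta(Q)$ is finite.

\begin{thm}\label{local}
In the above notation the following hold.
\begin{enumerate}
\item $\delta(Q)\ge c_Q$, where $c_Q$ is the coefficient of $Q$ in the
conductor.
\item If $C$ is smooth at $P$ and $X$ is singular at $P$, then
$\delta(Q)\ge1/2$.
\end{enumerate}
\end{thm}

The next proposition reduces Theorem \ref{main} to Theorem \ref{local}.

\begin{prop}\label{global}
We have $K_X\cdot C\ge2g-2+\sum_Q\delta(Q)$, with strict inequality if
$f$ is birational.
\end{prop}

\begin{proof}
The definitions give
\begin{gather*}
K_X\cdot C=2g-2+\deg\GG_1+\sum_Q\kappa(Q),\\
\deg\GG_N=b_N\Bigl(\deg\GG_1+\sum_Q\sigma_N(Q)\Bigr).
\end{gather*}
Put $\OO_N=\OO_X/I^{(N)}$. We have $\chi(\gr^j)\le\chi(\GG_j)$ and
$\sum_{j<N}b_j\sim N^n/n!$, and the ranks of the $\GG_j$ for $j<N$ add up
to $b_N=O(N^{n-1})$. Therefore
\begin{equation}\label{eq-chi}
\limsup_{N\to\infty}\frac{n!\,\chi(\OO_N)}{N^n}
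\le K_X\cdot C-(2g-2)-\sum_Q\delta(Q).
\end{equation}

Let $\mm$ be the ideal of the point $o=f(C)$. Since $C$ is a component of
the fiber, $\OO_{X,\eta}/\mm\OO_{X,\eta}$ is Artinian. Let $V\subset X$
be the scheme-theoretic closure of its spectrum. Filter $\OO_N$ by the
ideals $\mm^i\OO_N$, and let $\FF$ be a graded piece modulo its maximal
subsheaf of finite length. Then $\FF$ is a globally generated
$\OO_V$-module. If it has length $\rho$ at $\eta$, some map
$\OO_V^{\oplus\rho}\to\FF$ is surjective at $\eta$. So
$h^1(\FF)\le\rho\,h^1(\OO_V)$. Summing over the pieces, we get
\[
h^1(\OO_N)\le b_N\,h^1(\OO_V)=O(N^{n-1}).
\]
Thus the left side of \eqref{eq-chi} is nonnegative.

If $f$ is birational, we may assume that $Z$ is normal. The order of
vanishing along $C$ is then a divisorial valuation centered at $o$. By
Izumi's theorem \cite{Rees}, it is bounded on $\OO_{Z,o}$ by a constant
$\lambda$ times the $\mm$-adic order. Hence the kernel of
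$\OO_{Z,o}\to H^0(\OO_N)$ lies in $\mm^{\lceil N/\lambda\rceil}$. As
$\dim Z=n$, the left side of \eqref{eq-chi} is positive.
\end{proof}

\begin{say}[\textbf{Graded valuations}]\label{valuations}
Put $x_i=u_i/u_1$ for $2\le i\le r$. A \emph{graded valuation} is a
$\QQ$-valued function $v$ on the nonzero homogeneous elements of $S$
with the following properties:
\begin{enumerate}
\item $v(pq)=v(p)+v(q)$, and $v(p+q)\ge\min\{v(p),v(q)\}$ if
$\deg p=\deg q$;
\item $v|_{\KK}=\ord_Q$;
\item the induced valuation of $\KK(x)$ is $\mu^{-1}\ord_D$, where $D$ is
a prime divisor on a smooth complex variety with function field $\KK(x)$
and $\mu=\ord_Dt$.
\end{enumerate}
We extend $v$ to quotients of homogeneous elements and put $v(0)=\infty$.
We call $v$ \emph{integral} if its values are integers.

Choose $v$-units $y_2,\dots,y_r\in\KK(x)$ whose residues are
algebraically independent over $\CC$. Write $du$, $dx$, $dy$ for the
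wedge products of the respective differentials. Taking differentials over
$\KK$, we have
\begin{equation}\label{eq-h}
du=h\,\frac{du_1}{u_1}\wedge dy,\qquad h=u_1^r\,\frac{dx}{dy}.
\end{equation}
Define $a(v)=v(h)$. Over $\CC$, the form $dt\wedge dy$ has order $\mu-1$
along $D$. Hence
\begin{equation}\label{eq-a}
a(v)=r\,v(u_1)+\frac{\ord_D(dt\wedge dx)+1}{\mu}-1,
\end{equation}
which does not depend on $y$. The form $(du_1/u_1)\wedge dy$ does not
change if $u_1$ is replaced by any other nonzero linear form. So replacing
$u$ by another $\KK$-basis $Mu$ of $S_1$ adds $\ord_Q\det M$ to $a(v)$.

We call $v$ \emph{monomial} if, for some $\KK$-basis $u$ of $S_1$ and some
$w\in\ZZ^r$,
\[
v\Bigl(\sum c_\alpha u^\alpha\Bigr)
=\min_\alpha\{\ord_Qc_\alpha+w\cdot\alpha\}.
\]
In this basis $a(v)=\sum w_i$. A monomial valuation is integral, and it
is determined by the lattice $\{p\in S_1\mid v(p)\ge0\}$.
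\end{say}

We write $J(p_1,\dots,p_r)=\det(\partial p_i/\partial u_j)$.

\begin{lemma}\label{jacobian}
For a graded valuation $v$ and nonzero homogeneous $p_1,\dots,p_r\in S$,
\[
v\bigl(J(p_1,\dots,p_r)\bigr)+a(v)\ge\sum v(p_i).
\]
\end{lemma}

\begin{proof}
Write $p_i=u_1^{N_i}q_i$ with $q_i\in\KK(x)$. Over $\CC$, the wedge product
of $dt/t$ with any $r-1$ of the forms $dq_i/q_i$ has at most a simple pole
along $D$. The form $(dt/t)\wedge dy$ has exactly a simple pole. Hence,
over $\KK$,
\[
\frac{dp_1}{p_1}\wedge\dots\wedge\frac{dp_r}{p_r}
=q\,\frac{du_1}{u_1}\wedge dy,\qquad v(q)\ge0 .
\]
By \eqref{eq-h}, $J(p_1,\dots,p_r)\,h=q\,p_1\cdots p_r$.
\end{proof}

\begin{prop}\label{lift}
For every $l\ge1$ there is a nonempty finite set $\WW_l$ of graded
valuations, all nonnegative on $G_l$, with the following property. If
$N\ge0$ and $p\in S_N$ satisfies
\begin{equation}\label{eq-lift}
v(p)+a(v)>\kappa-1\qquad\text{for all } v\in\WW_l,
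\end{equation}
then $p\in G_N$. More precisely, $\mathfrak b\,p\subset(\gr^N)_P$ for some
ideal $\mathfrak b$ of the normalization of $\OO_{C,P}$ with
$\mathfrak bR=R$.
\end{prop}

\begin{proof}
Take a log resolution $\pi\colon Y\to X$ of $X$ and $I^{(l)}$ which is the
blowup of $C$ near $\eta$. Let $E$ be the exceptional divisor over $\eta$,
and write $I^{(l)}\OO_Y=\OO_Y(-lE-F)$. We localize at $P$. Then $E$ is
projective over the normalization of $\OO_{C,P}$, and its generic fiber is
$\Proj S$. Put
\[
\Theta=K_{Y/X}-(N+r)\Bigl(E+\frac1lF\Bigr)=-(N+1)E+\Theta'.
\]
Since $E$ has discrepancy $r-1$, it is not a component of $\Theta'$.

The divisor $\Theta-K_Y$ is $\pi$-nef. The relative Kawamata--Viehweg
theorem \cite[Theorem 1-2-3]{KMM} gives
$R^1\pi_*\OO_Y(\lceil\Theta\rceil)=0$. So the map
\[
H^0\bigl(Y,\OO_Y(-NE+\lceil\Theta'\rceil)\bigr)\longrightarrow
H^0\bigl(E,\OO_E(-NE+\lceil\Theta'\rceil)\bigr)
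\]
is surjective. Its source lies in $I^{(N)}_P$, because $\Theta'$ is
exceptional and $X$ is normal. On the generic fiber of $E$ the sheaf on the
right is $\OO(N)$. Thus $p\in(\gr^N)_P$ as soon as $p$, viewed as a rational
section of this sheaf, is regular along every component $D$ of the closed
fibers of $E$. For the components which do not lie over $Q$, we achieve this
by multiplying by a suitable ideal $\mathfrak b$.

Let $D$ lie over $Q$, and put $\mu=\ord_Dt$. At the generic point of $D$,
choose a local equation $e$ of $E$, and an element of $I^{(l)}_P$ which
generates $I^{(l)}\OO_Y$. Let $\varphi\in G_l$ be the class of this element.
The formula
\[
v_D(q)=\frac{1}{\mu l}\ord_D\bigl(q^l/\varphi^{\deg q}\bigr)
\]
defines a graded valuation which is nonnegative on $G_l$. Let $\WW_l$ be the
set of all these $v_D$.

We regard $e$ as a rational section of $\OO(1)$ on $\Proj S$. Then
$\ord_D(F|_E)=\ord_D(\varphi/e^l)$. By \eqref{eq-theta}, the residue of
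$\theta/e^{mr}$ along $E$ is
\[
\pm\, g_0|_C\cdot\bigl((u_1/e)^r\,dt\wedge dx\bigr)^{\otimes m}.
\]
So the coefficient of $D$ in $(K_{Y/X}-(r-1)E)|_E$ is
\[
-\kappa\mu+r\ord_D(u_1/e)+\ord_D(dt\wedge dx).
\]
Together with \eqref{eq-a}, this yields
\[
\ord_D(p/e^N)+\ord_D(\Theta'|_E)
=\mu\bigl(v_D(p)+a(v_D)+1-\kappa\bigr)-1 .
\]
By \eqref{eq-lift}, this number is greater than $-1$. Rounding up commutes
with restriction to $E$, since the support has simple normal crossings.
Hence $p$ is regular along $D$.
\end{proof}

\begin{remark}\label{divides}
If $N\ge1$ divides $l$, then every $v\in\WW_l$ is nonnegative on $G_N$,
because $p^{l/N}\in G_l$ for $p\in G_N$.
\end{remark}

\section{Case of projective space}

\begin{say}
In this section only $R$ and the polynomial ring $S=\KK[u_1,\dots,u_r]$ are
used. If $v$ is a graded valuation, or the minimum of finitely many of them,
put
\[
T_N(v)=\sup\Bigl\{\sum_jv(p_j)-\ord_Q\det(p_j)\Bigr\}.
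\]
Here $(p_j)$ runs over the $\KK$-bases of $S_N$, and the determinant is taken
with respect to the monomials in $u$. If $v\ge0$ on a lattice
$\Lambda\subset S_N$, then the relative length $[\Lambda:R[u]_N]$ is at most
$T_N(v)$. If $v$ has integer values, $T_N(v)$ is the supremum of these
relative lengths.

Replacing $u$ by $Mu$ adds $b_N\ord_Q\det M$ to $T_N(v)$. So we are free to
change the basis in the proof of the next proposition, shifting $a_0$ by
$\ord_Q\det M$.
\end{say}

\begin{prop}\label{gap}
\begin{enumerate}
\item Every graded valuation satisfies $T_N(v)\le a(v)\,b_N$ for all $N$.
\item Let $\VV$ be a nonempty finite set of integral graded valuations, with
$a(v)\le a_0$ for all $v\in\VV$. Unless $\VV$ consists of a single monomial
valuation,
\[
\limsup_{N\to\infty}\frac{T_N(\min\VV)}{b_N}\le a_0-\frac12 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to prove (i) for integral $v$. Indeed, suppose that $v$ has values
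in $\frac1k\ZZ$, and extend it to $\KK(t^{1/k})[u]$. By Abhyankar's lemma the
extension still has values in $\frac1k\ZZ$. The number $a(v)$ is unchanged, as
we can use the same $y$ in \eqref{eq-h}, and $T_N(v)$ does not decrease. Now
multiply all values by $k$.

We prove (i) and (ii) together by induction on $r$. Shrinking $\VV$ does not
decrease $T_N(\min\VV)$. So for (ii) we need only consider two monomial
valuations, or one valuation which is not monomial.

\begin{case}[monomial valuations]
For a monomial valuation,
$T_N(v)=\sum_{|\alpha|=N}w\cdot\alpha=a(v)\,b_N$. This gives (i).

Let $v\ne v'$ be monomial. By the theory of elementary divisors they are
monomial in a common basis, with weights $w\ne w'$. Put $z=w-w'$. Then
\[
T_N(\min\{v,v'\})=\frac{a(v)+a(v')}{2}\,b_N
-\frac12\sum_{|\alpha|=N}|z\cdot\alpha| .
\]
If the integers $a(v)$ and $a(v')$ differ, their mean is at most $a_0-1/2$,
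and (ii) follows. Otherwise $\sum z_i=0$, and we may assume $z_1\ge1$ and
$z_2\le-1$.

Let $\xi_1,\dots,\xi_r$ be independent exponential random variables of mean
one. The vector $\xi/\sum\xi_i$ is uniformly distributed on the standard simplex
and is independent of $\sum\xi_i$. Therefore
\begin{align*}
\lim_{N\to\infty}\frac1{b_N}\sum_{|\alpha|=N}|z\cdot\alpha|
&=\mathbb E\Bigl|\sum z_i\xi_i\Bigr|
=\mathbb E\Bigl|\sum z_i(\xi_i-1)\Bigr|\\
&\ge\mathbb E\,|\xi_1-\xi_2|=1 .
\end{align*}
For the inequality, note that $\mathbb E|\sum z_i(\xi_i-1)|$ is a convex
function of each $z_i$, and is minimal at $z_i=0$ by Jensen's inequality. So it
does not increase when we move $z$ to $(1,-1,0,\dots,0)$ one coordinate at a
time. This proves (ii) for two monomial valuations.
\end{case}

\begin{case}[an integral valuation $v$ which is not monomial]
Every primitive element of $R[u]_1$ belongs to an $R$-basis of $R[u]_1$. So
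Lemma \ref{jacobian} shows that $v$ is bounded on such elements. Hence
$\{p\in S_1\mid v(p)\ge0\}$ is a lattice, and we take $u$ to be a basis of it.
Since $v$ is integral, it is zero on every nonzero $\CC$-linear combination of
the $u_i$.

Let $B\subset\PP^{r-1}\times Q$ be the center of $v$ on
$\PP^{r-1}\times\tilde C$. By the choice of $u$, it lies in no hyperplane. It is
not the whole fiber, since $v$ is not monomial. Thus
\[
\dim B\ge1,\qquad\deg B\ge2,\qquad r\ge3 .
\]
In particular this case does not occur for $r\le2$, which starts the induction.

Choose a birational morphism $U\to\PP^{r-1}\times\tilde C$ from a smooth
variety on which the divisor $D$ of $v$ appears. Here $\mu=1$. After shrinking
$U$, the divisor $D$ is smooth and is the whole fiber over $Q$, and the morphism
is an open immersion on $U\setminus D$. By \eqref{eq-a}, the relative canonical
divisor is $a(v)D$. For $p\in S_N$, the number $v(p)$ is the order along $D$ of
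$p$, viewed as a rational section of the pullback of $\OO(N)$.

Let $L=\{\ell=0\}\subset\PP^{r-1}$ be a general complex hyperplane, and let
$U'\subset U$ be the preimage of $L\times\tilde C$. By Bertini's theorem $U'$ is
smooth and meets $D$ transversally. It is birational to $L\times\tilde C$, and
the image of $U'\cap D$ is dense in $B\cap L\ne\emptyset$. The orders along the
components of $U'\cap D$ form a nonempty finite set $\VV'$ of integral graded
valuations of $S'=S/(\ell)$. By adjunction, and by restriction of sections,
\[
a(v')=a(v),\qquad v'(p\bmod\ell)\ge v(p)\qquad(v'\in\VV').
\]

The center of a monomial valuation is a linear subspace, as one sees by
diagonalizing its lattice in an $R$-basis of the standard lattice. The centers
of the members of $\VV'$ have union $B\cap L$, which is reduced of degree at
least two. So $\VV'$ is not a single monomial valuation, and both (i) and (ii)
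apply to it by induction.

Consider the exact sequence
\[
0\longrightarrow S_{N-1}\overset{\ell}{\longrightarrow}S_N
\longrightarrow S'_N\longrightarrow0 .
\]
It is also exact on the standard lattices. Let $\Lambda\subset S_N$ be a lattice
on which $v\ge0$. Since $v(\ell)=0$, we have $v\ge0$ on the preimage of $\Lambda$
in $S_{N-1}$. We also have $\min\VV'\ge0$ on its image in $S'_N$. Hence
$T_N(v)\le T_{N-1}(v)+T_N(\min\VV')$, and so
\[
T_N(v)\le\sum_{j=1}^NT_j(\min\VV').
\]
As $\sum_{j=1}^N\binom{j+r-2}{r-1}=b_N$, assertions (i) and (ii) for $v$ follow
from those for $\VV'$.
\end{case}
Both cases are now covered.
\end{proof}

\begin{corollary}\label{lower}
If $i\ge1$ divides $l$, then $a(v)\ge\sigma_i$ for every $v\in\WW_l$.
\end{corollary}

\begin{proof}
By Remark \ref{divides}, $v\ge0$ on $G_i$. Hence
$\sigma_ib_i\le T_i(v)\le a(v)\,b_i$.
\end{proof}

\section{Case of a singular point of $C$}

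\begin{say}
We prove Theorem \ref{local} (i). The argument applies to any $Q$. From now on
$u$ is again a basis of $G_1$. Fix $i\ge1$ and put
$j=\lfloor\kappa-\sigma_i\rfloor$. By Corollary \ref{lower},
\[
v(t^j)+a(v)\ge j+\sigma_i>\kappa-1\qquad(v\in\WW_i).
\]
Proposition \ref{lift} with $N=0$ gives $\mathfrak b\,t^j\subset\OO_{C,P}$. The
left side is a module over the normalization of $\OO_{C,P}$, so it lies in the
conductor. Since $\mathfrak bR=R$, we obtain
\[
c_Q\le j\le\kappa-\sigma_i .
\]
This holds for every $i$, and therefore $\delta(Q)\ge c_Q$. \qed
\end{say}

\section{Case of a smooth point of $C$}

\begin{say}
We prove Theorem \ref{local} (ii). Assume that $C$ is smooth at $P$, so that
$G_N=(\gr^N)_P$, and that
\begin{equation}\label{eq-assume}
\limsup_{N\to\infty}\sigma_N>\kappa-\frac12 .
\end{equation}
We have to show that $X$ is smooth at $P$. The algebra $G$ is not known in
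advance to be finitely generated, and the proof does not assume it.
\end{say}

\begin{lemma}\label{reduced}
The ring $G/tG$ is reduced.
\end{lemma}

\begin{proof}
It is enough to show that $p\in G_N$ and $p^2\in tG$ imply $p\in tG$. This is
clear for $N=0$. For $N\ge1$, choose $i$ with $\sigma_i>\kappa-1/2$, and put
$l=2Ni$. Every $v\in\WW_l$ satisfies $v(p^2/t)\ge0$ by Remark \ref{divides}. So
Corollary \ref{lower} gives
\[
v(p/t)+a(v)\ge-\frac12+\sigma_i>\kappa-1 .
\]
By Proposition \ref{lift}, $p/t\in G$.
\end{proof}

\begin{lemma}\label{bounded}
For all homogeneous $p_1,\dots,p_r\in G$ we have
$t^{\lfloor\kappa\rfloor}J(p_1,\dots,p_r)\in G$.
\end{lemma}

\begin{proof}
We may assume that $J\ne0$, so that all the degrees are positive. Let $l$ be their
product. By Remark \ref{divides} and Lemma \ref{jacobian}, $v(J)+a(v)\ge0$ for
all $v\in\WW_l$. Since $\lfloor\kappa\rfloor>\kappa-1$, Proposition \ref{lift}
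applies.
\end{proof}

\begin{lemma}\label{primes}
For every prime $\pp\subset G$ minimal over $tG$, there is an integral graded
valuation $v_\pp$ such that $v_\pp\ge0$ on $G$ and $a(v_\pp)\le\kappa$. A
homogeneous element of $G$ lies in $\pp$ if and only if its value is positive.
\end{lemma}

\begin{proof}
The ideal $\pp$ is homogeneous. Let $A$ be the graded ring obtained from $G$ by
inverting the homogeneous elements outside $\pp$. By Lemma \ref{reduced}, the
localization of $G/tG$ at $\pp$ is a field. Hence $\pp A=tA$, and every
homogeneous element of $A\setminus tA$ is a unit. By the quotient rule and
Lemma \ref{bounded},
\begin{equation}\label{eq-J}
t^{\lfloor\kappa\rfloor}J(z_1,\dots,z_r)\in A
\qquad\text{for homogeneous } z_1,\dots,z_r\in A .
\end{equation}

Suppose that a nonzero homogeneous $p\in S$ lies in $\bigcap_jt^jA$. Apply
\eqref{eq-J} to $t^{-j}p$ and $r-1$ of the $u_i$. We find that the partial
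derivatives of $p$ also lie in $\bigcap_jt^jA$. Repeating this, we get a nonzero
element of $\KK$ in the intersection. This is impossible, since $t$ is not a unit
of $A$.

So every nonzero homogeneous $p\in S$ is $t^{v(p)}$ times a unit of $A$, for a
unique integer $v(p)$. The function $v$ satisfies (i) and (ii) of
\ref{valuations}. It induces a discrete valuation of $\KK(x)$ with valuation ring
$A_0$ and uniformizer $t$. It remains to prove that this valuation is divisorial
and that $a(v)\le\kappa$.

Let $y_2,\dots,y_r\in A_0$ be algebraically independent over $\KK$, and define $h$
by \eqref{eq-h}. The element $z=t^{-v(u_1)}u_1$ is a unit of $A$, and
$J(z,y_2,\dots,y_r)=z/h$. By \eqref{eq-J},
\begin{equation}\label{eq-bound}
v(h)=r\,v(u_1)+v(dx/dy)\le\kappa .
\end{equation}

We now use Zariski's sequence of blowups (cf.\ \cite[Lemma 2.45]{KM}). Start with
$V_0=\PP^{r-1}\times\tilde C$. As long as the center of $v$ on $V_j$ is not a
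divisor, shrink $V_j$ so that the center is smooth, and blow it up to get
$V_{j+1}$. Each step increases $v(K_{V_j/V_0})$ by at least one.

Since $v(t)=1$, the function $t$ is part of a regular system of parameters at the
generic point of the center on $V_j$. So there are $y_2,\dots,y_r\in A_0$ such
that $dt\wedge dy$ generates the canonical sheaf at that point. For this choice,
$v(dx/dy)$ differs from $v(K_{V_j/V_0})$ by a constant independent of $j$. By
\eqref{eq-bound} the sequence must stop. Thus $v$ is divisorial, and
\eqref{eq-bound} gives $a(v)\le\kappa$. We put $v_\pp=v$.
\end{proof}

\begin{lemma}\label{polynomial}
$G=\Sym_RG_1$.
\end{lemma}

\begin{proof}
Different primes in Lemma \ref{primes} give different valuations. Let $\VV$ be any
nonempty finite set of these valuations. Then $\min\VV\ge0$ on $G_N$, so
$\sigma_N\le T_N(\min\VV)/b_N$. By \eqref{eq-assume} and Proposition \ref{gap}
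(ii) with $a_0=\kappa$, the set $\VV$ consists of a single monomial valuation.

Hence there is only one minimal prime $\pp$ over $tG$, and $v=v_\pp$ is monomial.
By Lemma \ref{reduced}, $\pp=tG$. A homogeneous element of $S\setminus G$ has the
form $t^{-j}p$ with $j\ge1$ and $p\in G\setminus tG$, so its value is negative.
Therefore $G_N=\{p\in S_N\mid v(p)\ge0\}$. As $v$ is monomial, this lattice is
$\Sym^NG_1$.
\end{proof}

\begin{say}
Let $\mm_P$ be the maximal ideal of $\OO_{X,P}$, and lift $u_1,\dots,u_r$ to $I_P$.
By Lemma \ref{polynomial},
\[
I_P=(u_1,\dots,u_r)+I_P^{(N)}\qquad\text{for all } N .
\]
Since $X$ is normal, the completion $\widehat\OO_{X,P}$ is a domain. Since $C$ is
smooth at $P$, the ideal $I\widehat\OO_{X,P}$ is prime. So its symbolic powers
have zero intersection. By Chevalley's lemma \cite[Lemma 7]{Chevalley}, a
decreasing sequence of ideals with zero intersection in a complete Noetherian
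local ring eventually lies in any given power of the maximal ideal. Hence
$I_P^{(N)}\subset\mm_P^2$ for $N\gg0$.

It follows that $t,u_1,\dots,u_r$ span $\mm_P/\mm_P^2$, and $X$ is smooth at $P$.
This proves Theorem \ref{local} (ii). With Proposition \ref{global}, it also
finishes the proof of Theorem \ref{main}. \qed
\end{say}

\begin{thebibliography}{KMM87}

\bibitem[And96]{Ando}
T.~Ando, \emph{On the normal bundle of an exceptional curve in a higher
dimensional algebraic manifold}, Math. Ann. \textbf{306} (1996), 625--645.

\bibitem[Che43]{Chevalley}
C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. \textbf{44}
(1943), 690--708.

\bibitem[Fuj19]{Fujita}
K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\QQ$-Fano
varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem[FO18]{FO}
K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and
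anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[Kaw98]{Kawamata}
Y.~Kawamata, \emph{Subadjunction of log canonical divisors, II}, Amer. J. Math.
\textbf{120} (1998), 893--899.

\bibitem[KMM87]{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model
problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math. \textbf{10}
(1987), 283--360.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Li17]{Li}
C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J.
\textbf{166} (2017), 3147--3218.

\bibitem[Mor88]{Mori}
S.~Mori, \emph{Flip theorem and the existence of minimal models for $3$-folds},
J. Amer. Math. Soc. \textbf{1} (1988), 117--253.

\bibitem[MP08]{MP}
S.~Mori and Yu.~Prokhorov, \emph{On $\QQ$-conic bundles}, Publ. Res. Inst. Math.
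Sci. \textbf{44} (2008), 315--369.

\bibitem[Nak90]{Nakayama}
N.~Nakayama, \emph{On smooth exceptional curves in threefolds}, J. Fac. Sci. Univ.
Tokyo Sect. IA Math. \textbf{37} (1990), 511--525.

\bibitem[Ree89]{Rees}
D.~Rees, \emph{Izumi's theorem}, Commutative algebra (Berkeley, 1987), Math. Sci.
Res. Inst. Publ. \textbf{15}, Springer, 1989, 407--416.

\bibitem[Sho93]{Shokurov}
V.~V.~Shokurov, \emph{$3$-fold log flips}, Russian Acad. Sci. Izv. Math.
\textbf{40} (1993), 95--202.

\end{thebibliography}

\end{document}
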